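\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{|\mathbb S^{n-1}|}
\newcommand{\D}{\mathrm D}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cp}{\operatorname{Cap}(\Omega)}
\newcommand{\vol}{\,\mathrm{dvol}_g}
\newcommand{\A}{\mathcal A}

\begin{document}

\title{Comparison formulas in potential theory below the Kato exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the electrostatic potential of a bounded set in $\R^n$, $n\ge3$. Agostiniani and Mazzieri proved that the normalized integrals of $|\D u|^{\beta+1}$ over the level sets of $u$ decrease to the value attained on a ball when $\beta\ge(n-2)/(n-1)$. We show that the resulting sharp inequality holds on every level set for $\beta\ge(n-2)/(2n-3)$, and so for $\beta\ge1/2$ in every dimension. In the original range it gains an explicit remainder. The proof uses weighted minimal graphs and the Dirac operator.
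\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem and statement of the main result}

Let $\Om\subset\R^n$, $n\ge3$, be a bounded open set with $C^{2,\alpha}$ boundary and connected complement. The set $\Om$ itself may be disconnected. Its electrostatic potential solves
\begin{equation}\label{pb}
\Delta u=0\ \text{ in }\R^n\setminus\overline\Om,\qquad u=1\ \text{ on }\pa\Om,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
and the capacity is normalized by $u=\Cp|x|^{2-n}+O(|x|^{1-n})$. For $\beta\ge0$ and $\tau\ge1$, Agostiniani and Mazzieri \cite{AM} introduced
\[
F_\beta(\tau)=\tau^{\beta\frac{n-1}{n-2}}\int_{\{u=1/\tau\}}|\D u|^{\beta+1}\dd\sigma .
\]
As $\tau\to\infty$, this tends to
\[
F_\beta(\infty)=(n-2)^{\beta+1}\Sph\,\Cp^{1-\frac{\beta}{n-2}},
\]
the constant value of $F_\beta$ for a ball of the same capacity. It is convenient to set
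\[
P=\frac{\Cp^{\frac1{n-2}}}{n-2}\,\frac{|\D u|}{u^{\frac{n-1}{n-2}}},\qquad
\dd\omega_\tau=\frac{|\D u|\dd\sigma}{(n-2)\Sph\Cp}\quad\text{on }\{u=1/\tau\}.
\]
Then $\omega_\tau$ is a probability measure, $P\equiv1$ for a ball, and
\begin{equation}\label{FP}
\frac{F_\beta(\tau)}{F_\beta(\infty)}=\int P^\beta\dd\omega_\tau .
\end{equation}
Two exponents appear throughout the paper:
\[
c=\frac{n-2}{n-1},\qquad \beta_n=\frac{n-2}{2n-3}<\frac12\le c .
\]

The Monotonicity-Rigidity Theorem \cite[Theorem 1.1]{AM} says that $F_\beta$ is continuous for $\beta\ge0$. For $\beta\ge c$ it says that $F_\beta$ is also $C^1$, convex, and strictly decreasing unless $\Om$ is a ball. Its global content, which is the source of the sharp constants in the Willmore and Minkowski-type inequalities of \cite{AM}, is the comparison $F_\beta(\tau)\ge F_\beta(\infty)$. By \eqref{FP} and H\"older's inequality, this comparison becomes stronger as $\beta$ decreases.

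The threshold $c$ comes from the refined Kato inequality: it is the least positive exponent for which $|\D u|^\beta$ is subharmonic for all harmonic $u$ (see \cite{SW}). It tends to $1$ as $n\to\infty$. Our main result lowers it to a number that stays below $1/2$.

\begin{theorem}[Comparison-Rigidity Theorem]\label{main}
Let $u$ solve \eqref{pb} and let $\tau\ge1$.
\begin{itemize}
\item[(i)] \underline{Comparison.} For every $\beta\ge(n-2)/(2n-3)$,
\begin{equation}\label{comp}
F_\beta(\tau)\ \ge\ F_\beta(\infty).
\end{equation}
\item[(ii)] \underline{Remainder \& Rigidity.} For every $\beta>(n-2)/(2n-3)$,
\begin{equation}\label{rem}
\frac{F_\beta(\tau)}{F_\beta(\infty)}-1\ \ge\ \min\Big\{1,\frac\beta{\beta_n}-1\Big\}\int\big(P^{\beta/2}-1\big)^2\dd\omega_\tau ,
\end{equation}
and equality holds in \eqref{comp} if and only if $\Om$ is a ball.
\end{itemize}
\end{theorem}

\begin{remark}
The monotonicity formulas for manifolds with nonnegative Ricci curvature and for $p$-harmonic potentials \cite{CM,AFM1,AFM2,BFM} all stop at the corresponding Kato threshold. The closest earlier results below $c$ that we know of come from general relativity. For the metric $(1-u)^{4/(n-2)}g_{\R^n}$, Bray's inequality for zero area singularities \cite{Br,BJ} is exactly \eqref{comp} with $\tau=1$ and $\beta=(n-2)/n$. Robbins \cite{Ro} proved that inequality for $n=3$ and connected boundary. In \cite{Br,BJ} the general case is reduced to the Penrose inequality and a conformal conjecture. Our exponent equals $(n-2)/n$ for $n=3$ and is strictly smaller for every $n\ge4$. It tends to $1/2$, whereas $(n-2)/n$ tends to $1$.
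\end{remark}

\begin{remark}
In the range $\beta\ge c$ of \cite{AM}, the constant in \eqref{rem} is at least $c\ge1/2$. For $\beta\ge2\beta_n$ it equals $1$, and this is optimal. Indeed, for $k$ unit balls moving far apart, $P\to k^{1/(n-2)}$ on $\pa\Om$, and $k$ can be taken arbitrarily large.
\end{remark}

\subsection{Geometric implications}

The first consequence is a sharp lower bound for the charge density. It was obtained in \cite{AM} for $p\ge2-1/(n-1)$.

\begin{theorem}\label{Lp}
For every $p\ge(3n-5)/(2n-3)$, and in particular for every $p\ge3/2$,
\[
\int_{\pa\Om}\Big|\frac{\D u}{n-2}\Big|^p\dd\sigma\ \ge\ \Sph\,\Cp^{\frac{n-1-p}{n-2}} .
\]
For $p>(3n-5)/(2n-3)$, equality holds only for balls.
\end{theorem}

The second adds a boundary remainder to the weighted Minkowski inequality of \cite{AM}. Here $H$ is the mean curvature, equal to $n-1$ on the unit sphere.

\begin{theorem}\label{Mink}
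Let $\pa\Om$ be smooth and $\dd\bar\sigma=\big(|\D u|/\fint_{\pa\Om}|\D u|\dd\sigma\big)^{c}\dd\sigma$. Then
\[
\int_{\pa\Om}\frac H{n-1}\dd\bar\sigma\ \ge\ |\pa\Om|^{\frac{n-2}{n-1}}\Sph^{\frac1{n-1}}\Big[1+\frac{n-2}{n-1}\int_{\pa\Om}\big(P^{c/2}-1\big)^2\dd\omega_1\Big].
\]
\end{theorem}

\subsection{Strategy of the proof}

For $\beta<c$ the integrand in the monotonicity formula of \cite{AM} has no sign, so we argue by duality. Put $q=1+1/\beta$. To a positive function $\eta$ on $\pa\Om$ we attach a weight $W$, built from two harmonic extensions of $\eta$ and close to $\eta^q$ on $\pa\Om$. If \eqref{comp} fails, then for every $\eta$ a large sphere has smaller weighted area than $\pa\Om$. A fixed point argument then produces an $\eta$ for which some enclosure of least weighted area does not touch $\pa\Om$.

This step is modelled on the conformal conjecture of Bray and Jauregui \cite{BJ}. The duality, and the idea of adapting $\eta$ to the minimal enclosure, are due to them (see also \cite{Ja}) for the conformal exponent $q=2(n-1)/(n-2)$.

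We then show that no such enclosure exists for $q<3+1/(n-2)$. The heuristic reason is the following. Because the ambient space is flat, the stability inequality on the boundary $T$ of the enclosure bounds the operator $-\frac4{4-q}\Delta_T+\mathrm R_T$ from below. For $n\ge4$ this controls the conformal Laplacian of $T$ precisely when $q\le3+1/(n-2)$. Hijazi's inequality \cite{Hi} then gives a lower bound for the Dirac operator of $T$, which conflicts with Herzlich's positive mass theorem with boundary \cite{He}.

Since $T$ may be singular for $n\ge8$, the actual proof proceeds differently. We replace $T$ by a smooth complete graph, in the spirit of Schoen and Yau's use of Jang's equation \cite{SY}, and apply a version of Witten's argument \cite{Wi} to it.

\subsection{Concluding remarks and further directions}

Theorem \ref{main} extends the comparison and rigidity parts of \cite[Theorem 1.1]{AM}. It does not assert that $F_\beta$ is monotone or convex for $\beta<c$. We also do not prove rigidity at $\beta=\beta_n$, and we do not know the least positive exponent for which \eqref{comp} holds. The perturbations of a half-space used by Wolff \cite{Wo} and by Lewis, Verchota and Vogel \cite{LVV} indicate that \eqref{comp} cannot hold for all $\beta>0$.

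\subsection{Plan of the paper}

Section \ref{sec2} introduces the weights and reduces Theorem \ref{main} to a statement about minimal enclosures, Theorem \ref{weighted}. That statement is proved in Section \ref{sec3}. Section \ref{sec4} contains the proofs of Theorems \ref{Lp} and \ref{Mink}.

\section{A weighted setting}\label{sec2}

\subsection{A family of weights}

Until the end of Section \ref{sec3}, except in the proof of Theorem \ref{main}, we assume that $\Sigma=\pa\Om$ is smooth and that $\Cp=1$. We write $M=\R^n\setminus\Om$ and $\omega=\omega_1$. We set
\[
q_n=1+\frac1{\beta_n}=2+\frac1c=3+\frac1{n-2},
\]
and fix $q$ with $3<q<q_n$.

Given a continuous function $\eta>0$ on $\Sigma$, let $h_1$ be its harmonic extension to $M$ that vanishes at infinity, and put
\[
\lambda=\int_\Sigma\eta\dd\omega,\qquad h_2=h_1+\lambda(1-u).
\]
Both $h_1$ and $h_2$ are positive, harmonic, and equal to $\eta$ on $\Sigma$. By Green's identity, the mean of $h_1$ over a large sphere $\pa B_r$ is $\lambda r^{2-n}$. Harnack's inequality and the expansion in spherical harmonics give
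\begin{equation}\label{exp}
h_1=\lambda|x|^{2-n}\big(1+O(|x|^{-1})\big),\qquad h_2=\lambda\big(1+O(|x|^{1-n})\big).
\end{equation}
These expansions can be differentiated, and their constants do not depend on $\eta$.

For a small $\delta>0$ let
\[
\alpha_1=\frac1c-8\delta,\qquad\alpha_2=q-\alpha_1,\qquad\alpha_3=\delta .
\]
We always take $\delta$ so small that these numbers are positive and
\begin{equation}\label{alpha}
\alpha_1+\alpha_3<\frac1c,\qquad\alpha_2<2,\qquad\alpha_1+\alpha_2+\alpha_3=q+\delta<q_n .
\end{equation}
For a ball $B=B_R\supset\overline\Om$ centred at the origin, we define on $\overline B\setminus\Om$
\[
h_3=1-\frac{|x|^2}{2R^2},\qquad W=h_1^{\alpha_1}h_2^{\alpha_2}h_3^{\alpha_3},\qquad K=\log W .
\]
Thus $2^{-\delta}\eta^q\le W\le\eta^q$ on $\Sigma$. By \eqref{exp}, $n-1+x\cdot\D K=(8n-18)\delta+O(1/R)$ on $\pa B$. We always take $R$ so large, depending on $\delta$ but not on $\eta$, that
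\begin{equation}\label{mc}
\dv\big(Wx/|x|\big)>0\quad\text{on }\pa B .
\end{equation}

An \emph{enclosure} is a set $E$ of finite perimeter with $\Om\subset E\subset B$. Inclusions between such sets are understood up to null sets. The weighted area of $E$ is
\[
\A(E)=\int_{\pa^*E}W\dd\sigma .
\]
Minimizers of $\A$ exist by the direct method, and we call them \emph{minimal enclosures}. Since $\A(E\cup E')+\A(E\cap E')\le\A(E)+\A(E')$, the minimal enclosure of largest volume contains all the others.

A point $x\in\Sigma$ is a \emph{contact point} of $E$ if $|B_r(x)\setminus E|>0$ for all $r>0$. An enclosure without contact points contains a neighbourhood of $\overline\Om$, and is called \emph{detached}.

\subsection{A weighted version of the Comparison-Rigidity Theorem}

\begin{theorem}\label{weighted}
For $\delta$ and $R$ as above and any smooth $\eta>0$, no minimal enclosure is detached.
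\end{theorem}

\begin{proposition}\label{detach}
Let $\beta=1/(q-1)$ and suppose that $\int_\Sigma P^\beta\dd\omega<1$. Then there are $\delta$, $R$ and a smooth $\eta>0$ for which some minimal enclosure is detached.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{weighted} and Proposition \ref{detach}]
The two statements and scaling give $\int P^\beta\dd\omega_1\ge1$ for all smooth $\Om$ and all $\beta\in(\beta_n,1/2)$. We let $\beta\downarrow\beta_n$ and use H\"older's inequality to obtain the same for all $\beta\ge\beta_n$.

If $1/\tau<1$ is a regular value of $u$, then $\tau u$ is the potential of the smooth set $\overline\Om\cup\{u>1/\tau\}$. The complement of this set is connected, by the maximum principle. Passing to this set changes neither $P$ nor $\omega_\tau$. Hence \eqref{comp} holds at regular values, and then for all $\tau\ge1$ by the continuity of $F_\beta$.

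For (ii) we use the refined Young inequality \cite{KM}
\[
ry+1-r-y^r\ge\min\{r,1-r\}(\sqrt y-1)^2\qquad(y\ge0,\ 0<r<1).
\]
We take $y=P^\beta$ and $r=\beta_n/\beta$, integrate against $\omega_\tau$, and use $\int P^{\beta_n}\dd\omega_\tau\ge1$. This gives \eqref{rem}. If equality holds in \eqref{comp}, then $P=1$ $\omega_\tau$-almost everywhere, so $F_1(\tau)=F_1(\infty)$. The strict monotonicity of $F_1$ in \cite[Theorem 1.1]{AM} then shows that $\Om$ is a ball. The converse is clear.
\end{proof}

\subsection{Construction of a detached enclosure}

\begin{proof}[Proof of Proposition \ref{detach}]
Let $\nu$ be the outer unit normal of $\Om$. Put $\theta=(\int P^\beta\dd\omega)^{1/\beta}<1$, and fix $\theta<\theta_1<\theta_2<\theta_3<1$.

\emph{Step 1: choice of $\delta$ and $R$.} Since $\dd\omega=P\dd\sigma/\Sph$, H\"older's inequality gives
\[
\Sph\lambda^q\le\theta\int_\Sigma\eta^q\dd\sigma .
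\]
For large $R_0\le R$, \eqref{exp} gives
\[
\A(B_{R_0})\le(1+C/R_0)\,R_0^{8(n-2)\delta}\,\Sph\lambda^q,
\]
with $C$ independent of $\eta$, $\delta$ and $R$. We choose $R_0$ large, then $\delta$ small, and then $R$ large, so that
\begin{equation}\label{gap}
2^\delta\min\A\le\theta_1\int_\Sigma\eta^q\dd\sigma\qquad\text{for every }\eta .
\end{equation}

\emph{Step 2: a compact family of boundary data.} Fix $L$ with
\begin{equation}\label{L}
qL(\theta_3-\theta_2)>\max_\Sigma|H|+2\delta/R .
\end{equation}
For a measurable $f\colon\Sigma\to[0,1]$, let $\kappa$ be the maximum of
\[
L\int_\Sigma fh^2\dd\sigma-\int_M|\D h|^2\dd x\qquad\text{subject to}\quad\int_\Sigma h^2\dd\sigma=1,
\]
with no condition imposed on $h$ at infinity. Testing with a constant shows that $0\le\kappa\le L$. As $M$ is connected, the maximizer is positive and unique up to sign. It is harmonic and bounded, with zero flux at infinity. So it is the function $h_2$ attached to its trace $\eta=\eta_f$, and it satisfies
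\begin{equation}\label{robin}
-\pa_\nu h_2=(Lf-\kappa)\eta\quad\text{on }\Sigma .
\end{equation}

The coefficient in this Robin condition is bounded by $L$. By the H\"older estimate and the Harnack inequality up to the boundary, the functions $\eta_f$ form a precompact subset of $C(\Sigma)$ and have a uniform positive lower bound. The logarithms of the corresponding weights $W_f$ are therefore uniformly bounded and equicontinuous on $\overline B\setminus\Om$. By uniqueness, $W_f$ depends continuously on $f$ in the uniform norm. If $f$ is smooth, so is $\eta_f$.

Finally, $-\int_\Sigma\eta^{q-1}\pa_\nu h_2\dd\sigma=(q-1)\int_Mh_2^{q-2}|\D h_2|^2\dd x\ge0$. Hence \eqref{robin} gives
\begin{equation}\label{kappa}
\kappa\int_\Sigma\eta^q\dd\sigma\le L\int_\Sigma f\eta^q\dd\sigma .
\end{equation}

\emph{Step 3: detecting contact.} For small $d>0$, let $k_d(x,y)\ge0$ be a standard smoothing kernel on $\Sigma$ at scale $d$. Thus $k_d$ is smooth, supported in $|x-y|<d$, and bounded by $Cd^{1-n}$. It has integral $1$ in $y$ and integral $1+o(1)$ in $x$. For an enclosure $E$, put
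\[
f_E(x)=\int_\Sigma k_d(x,y)\,\frac1d\int_0^d\big(1-\mathbf 1_E(y+t\nu(y))\big)\dd t\dd\sigma(y)\in[0,1].
\]
We claim that $d$ can be fixed so that, for every $f$ and every minimal enclosure $E$ for $W_f$,
\begin{align}
&\int_\Sigma f_E\,\eta_f^q\dd\sigma\le\theta_2\int_\Sigma\eta_f^q\dd\sigma,\label{Pa}\\
&f_E(x)\ge\theta_3\quad\text{at every contact point $x$ of $E$}.\label{Pb}
\end{align}

For almost every $y$, the inner integral defining $f_E$ vanishes unless the closed normal segment of length $d$ at $y$ meets $\pa^*E$. On the collar of width $d$, the projection onto $\Sigma$ increases area by a factor at most $1+O(d)$. By equicontinuity, $\int_\Sigma f_EW_f\dd\sigma\le(1+o(1))\A(E)$ as $d\to0$, uniformly in $f$ and $E$. With \eqref{gap}, this proves \eqref{Pa}.

Suppose that \eqref{Pb} fails along a sequence $d_j\to0$, at contact points $x_j$ of minimal enclosures $E_j$. Comparison with $E_j\cup B_r(x_j)$ and the isoperimetric inequality give the density estimate $|B_r(x_j)\setminus E_j|\ge r^n/C$ for small $r$. We rescale by $1/d_j$ about $x_j$. The rescaled weights tend locally uniformly to a constant, and the rescaled copies of $\Om$ tend smoothly to a half-space $\Pi$.

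Along a subsequence, the rescaled sets converge in $L^1_{\rm loc}$ to a set $E_\infty\supset\Pi$ that locally minimizes perimeter among sets containing $\Pi$. Taking the union with $\Pi$ does not increase the perimeter of a competitor, so $E_\infty$ is an unconstrained minimizer. A minimizer that contains a half-space and is not $\R^n$ is a half-space \cite[Chapters 15 and 17]{Gi}. By the density estimate, $E_\infty=\Pi$. Hence $f_{E_j}(x_j)\to1$, a contradiction.

\emph{Step 4: a fixed point.} Replace $\mathbf 1_E$ in the definition of $f_E$ by an arbitrary measurable function with values in $[0,1]$. The functions obtained in this way are smooth and form a compact convex set $\mathcal C\subset C(\Sigma)$. For $f\in\mathcal C$, let $\mathcal T(f)$ be the closed convex hull of the functions $f_E$, where $E$ runs over the minimal enclosures for $W_f$.

By compactness in $BV$ and the continuity of $f\mapsto W_f$, the map $\mathcal T$ is upper semicontinuous. Its values are nonempty, compact and convex. The Kakutani--Fan--Glicksberg theorem \cite{Gl} yields $f\in\mathcal T(f)$. Let $\eta=\eta_f$, which is smooth, and let $E$ be the largest minimal enclosure for $W=W_f$. Then $f\ge f_E$. Also, \eqref{kappa} and \eqref{Pa} give $\kappa\le L\theta_2$.

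Suppose that $x$ is a contact point of $E$. By \eqref{robin} and \eqref{Pb},
\[
\pa_\nu h_1(x)\le\pa_\nu h_2(x)\le-L(\theta_3-\theta_2)\eta(x).
\]
Since $|\D\log h_3|\le2/R$, \eqref{L} gives $H+\pa_\nu K<0$ at $x$. Let $\varphi(z)=\operatorname{dist}(z,\Om)+a|z-x|^2$, with $a>0$ small. For small $t>0$, the field $W\D\varphi/|\D\varphi|$ has negative divergence on $G=\{z\in M:\varphi(z)<t\}$. As $|G\setminus E|>0$, the divergence theorem gives
\[
\A(E\cup G)-\A(E)\le\int_{G\setminus E}\dv\Big(W\frac{\D\varphi}{|\D\varphi|}\Big)\dd x<0 .
\]
This contradicts minimality, so $E$ is detached.
\end{proof}

\section{An integral inequality and proof of Theorem \ref{weighted}}\label{sec3}

Throughout this section we suppose, for a contradiction, that $\eta$ is smooth and that $E$ is a detached minimal enclosure. We construct a complete metric that is Euclidean outside $B$ and has a strictly positive conformal Laplacian. We then rule out such a metric by means of a harmonic spinor.

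\subsection{A complete weighted minimal graph}

For a function $\psi$ we write $v=\sqrt{1+|\D\psi|^2}$.

\begin{lemma}\label{graph}
There are a radius $R_1<R$, a connected open set $N\supset\{|x|\ge R_1\}$ with $\overline N\cap\overline\Om=\emptyset$, and $\psi\in C^\infty(N)$ with the following properties.
\begin{itemize}
\item[(a)] $\psi=0$ for $|x|\ge R$, and $\psi(x)\to-\infty$ as $x\to\pa N$.
\item[(b)] $\dv(W\D\psi/v)=0$ in $N\cap B_{R_1}$.
\item[(c)] $\displaystyle\sup_{j\ge0}\int_{\{-j-1<\psi<-j\}}v\dd x<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R'<R$ such that $\overline\Om\subset B_{R'}$ and the inequality \eqref{mc} holds on $\overline B\setminus B_{R'}$. The divergence theorem on $E\setminus B_{R'}$ and minimality give $E\subset B_{R'}$. Let $\Om'\subset E$ be an open neighbourhood of $\overline\Om$, and extend $K$ smoothly to $\overline B$.

For a small $r_0>0$, choose $0\le\varrho\in C_c^\infty(\Om')$ with $\varrho\ge n/r_0+\max|\D K|+1$ on the closed $r_0$-neighbourhood of $\overline\Om$. For $0<\mu\le1$ consider
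\begin{equation}\label{cap}
W^{-1}\dv\big(W\D\psi_\mu/v\big)=\mu\psi_\mu+\varrho\ \text{ in }B,\qquad\psi_\mu=0\ \text{ on }\pa B .
\end{equation}

\emph{Step 1: existence.} The maximum principle gives $-\max\varrho\le\mu\psi_\mu\le0$. For a large constant $A$, independent of $\mu$, the function $A\log\frac{|x|-R'}{R-R'}$ is a subsolution on $B\setminus\overline{B_{R'}}$, by the choice of $R'$. It bounds $\psi_\mu$ from below there, and so bounds $|\D\psi_\mu|$ on $\pa B$.

On the graph of $\psi_\mu$, let $\mathbf n=(\D\psi_\mu,-1)/v$ and let $\mathrm{II}$ be the second fundamental form. Let $\mathcal L$ be the Laplace--Beltrami operator plus differentiation along the tangential part of $\D K$. The Jacobi equation for vertical translations and \eqref{cap} give
\begin{equation}\label{jac}
\mathcal L\frac1v=\frac{\D^2K(\mathbf n,\mathbf n)-\D\varrho\cdot\mathbf n-|\mathrm{II}|^2}v-\mu\Big(1-\frac1{v^2}\Big),\qquad
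\mathcal L\psi_\mu=\frac{\mu\psi_\mu+\varrho}v .
\end{equation}
At an interior maximum of $v$, the first equation bounds $v$ by $C/\mu$. These estimates also hold with $t\varrho$ in place of $\varrho$, for $0\le t\le1$. The continuity method \cite{GT} therefore gives a smooth solution. By comparison, $\psi_\mu$ decreases as $\mu\downarrow0$ to a function $\psi\colon B\to[-\infty,0]$.

\emph{Step 2: the limit.} We use Korevaar's argument \cite{Ko}. Suppose that $B_r(x_0)\subset B$ and $\psi_\mu(x_0)\ge-m$, where $m\ge1$. Put
\[
\varphi=1-\frac{|x-x_0|^2}{r^2}+\frac{\psi_\mu}{2m}.
\]
Then $\varphi(x_0)\ge1/2$, and $\varphi\le0$ on $\pa B_r(x_0)$. By \eqref{jac}, $\mathcal L(1/v)\le C/v$ and $|\mathcal L\varphi|\le C$, uniformly in $\mu$.

At a maximum point of $(e^{A\varphi}-1)v$ we therefore have $A^2|\nabla\varphi|^2\le C(1+A)$, where $\nabla$ is the gradient on the graph. On the other hand,
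\[
|\nabla\varphi|\ge\frac{|\D\psi_\mu|}{2mv}-\frac2{rv}.
\]
For large $A$ this bounds $v$ at that point. Hence $|\D\psi_\mu(x_0)|\le C(m,r)$.

It follows that $\{\psi>-\infty\}$ is open, and that $\psi$ is smooth there with $\dv(W\D\psi/v)=W\varrho$. As $\psi$ is upper semicontinuous, it tends to $-\infty$ at the boundary points of this set that lie in $B$. Let $U$ be the component containing $B\setminus\overline{B_{R'}}$.

For $x_0\in\overline\Om$, the function $\psi_\mu+\sqrt{r_0^2-|x-x_0|^2}$ attains its maximum over $\overline{B_{r_0}(x_0)}$ at an interior point. At that point $\mu\psi_\mu+\varrho\le n/r_0+|\D K|$, so $\psi_\mu\le-1/\mu$. Thus $\psi(x_0)=-\infty$, and $U\cap\overline\Om=\emptyset$.

\emph{Step 3: $U$ does not meet $\Om'$.} The field $V=W\D\psi/v$ satisfies $|V|<W$ and $\dv V\ge0$ in $U$. Let $U_j=U\cap\{\psi>-j\}$ and $\Gamma_j=U\cap\{\psi=-j\}$. The set $E\setminus U_j$ is an enclosure. For almost every $j>0$, minimality and the divergence theorem on $E\cap U_j$ give, respectively,
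\[
\int_{\pa^*E\cap U_j}W\le\int_{\Gamma_j\cap E}W,\qquad\int_{\Gamma_j\cap E}|V|\le\int_{\pa^*E\cap U_j}|V| .
\]
Therefore
\[
\int_{\pa^*E\cap U_j}(W-|V|)\le\int_{\Gamma_j}(W-|V|)\le C\int_{\Gamma_j}\frac1{|\D\psi|}.
\]
The last term is integrable in $j$, by the coarea formula. Letting $j\to\infty$ along a suitable sequence shows that $\pa^*E\cap U$ has zero area. Since $U$ is connected and $E\subset B_{R'}$, we get $|E\cap U|=0$. So $U\cap\Om'=\emptyset$, and $\dv V=0$ in $U$.

The flux $\int_{\Gamma_j}|V|$ is now independent of $j$. The coarea formula and the inequality $v\le1+|\D\psi|^2/v$ give (c). To finish, set $N=U\cup(\R^n\setminus B)$ and take $R_1\in(R',R)$. Multiply $\psi$ by a cutoff that equals $1$ on $B_{R_1}$ and vanishes near $\pa B$.
\end{proof}

\subsection{A pointwise identity}

For small $\varepsilon>0$, consider on $N$ the metric
\[
g=g_{\R^n}+\phi^2\,\mathrm d\psi\otimes\mathrm d\psi,\qquad\phi=\varepsilon W^{-\gamma},\qquad\gamma=\frac{1-c}{1+2c}.
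\]
We assume $\phi\le1$. By Lemma \ref{graph}(a), $g$ is complete and is Euclidean outside $B$. The symbols $\nabla$, $\dv_g$ and $\mathrm R_g$ refer to $g$, while $\D$, $\dv$ and the dot product remain Euclidean. Put
\[
p=\phi|\D\psi|,\qquad\Theta=(1+p^2)^{-1/2},\qquad s=1-\Theta^2,
\]
so that $\vol=\Theta^{-1}\dd x$.

Where $\D\psi\ne0$, we now write $\nu=\D\psi/|\D\psi|$ and $H=\dv\nu$. A superscript $T$ denotes the part tangent to the level sets of $\psi$, and a subscript $\nu$ denotes the normal component or derivative. We also set
\[
\ell=\log|\D\psi|,\qquad b=\D^T\ell,\qquad k=\D^TK .
\]
For $\gamma=0$ the next formula is equivalent to Lam's formula for graphs \cite{La}.

\begin{lemma}\label{scal}
The field $Y=s(H\nu-b+2\gamma k)$ extends smoothly to $N$, and where $\D\psi\ne0$,
\[
\mathrm R_g=\dv_gY+s^2\big(b\cdot\D\log p-H\,\pa_\nu\log p\big).
\]
\end{lemma}

\begin{proof}
Smoothness follows from $s=\Theta^2\phi^2|\D\psi|^2$ and the identity
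\[
|\D\psi|^2(H\nu-b)=\Delta\psi\,\D\psi-\D^2\psi\,\D\psi .
\]
For a foliation with lapse $\mathsf n$, the Gauss equation and the evolution equation of $H$ give
\[
\mathrm R=\mathrm R_T-2H_\nu-H^2-|\mathrm{II}|^2-2\Delta_T\mathsf n/\mathsf n .
\]
We apply this to the level sets of $\psi$, first in the flat metric, where $\mathsf n=e^{-\ell}$. We then apply it in $g$, where the lapse is $\mathsf n/\Theta$, and the unit normal and second fundamental form are multiplied by $\Theta$. With $\Lambda=-\log\Theta$, we obtain
\[
\mathrm R_g=s\big(\mathrm R_T-2\Delta_T\mathsf n/\mathsf n\big)+s_\nu H-2\big(\Delta_T\Lambda+|\D^T\Lambda|^2-2b\cdot\D\Lambda\big).
\]

For a tangent field $\xi$ we have $\dv\xi=\dv_T\xi-b\cdot\xi$. In particular $\Delta_T\mathsf n/\mathsf n=-\dv b$. In flat space, also $\dv(H\nu)=\mathrm R_T-\Delta_T\mathsf n/\mathsf n$. Since $\dv_g\xi=\dv\xi+\xi\cdot\D\Lambda$ for every field $\xi$, we get
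\[
\mathrm R_g=s\dv(H\nu+b)+s_\nu H-2\dv_g\D^T\Lambda+2b\cdot\D\Lambda .
\]
Using $\D s=2\Theta^2\D\Lambda$, this becomes
\[
\mathrm R_g=\dv_g\big(s(H\nu+b)-2\D^T\Lambda\big)+s\big(b\cdot\D\Lambda-H\Lambda_\nu\big).
\]
Finally, $\D\Lambda=s\,\D\log p$ and $\D^T\log p=b-\gamma k$.
\end{proof}

\subsection{An integral inequality}

We call $\zeta\in H^1_{\rm loc}(N)$ \emph{admissible} if it vanishes near $\pa N$ and is bounded outside $B$. It need not vanish at infinity. For such $\zeta$ let
\[
\mathcal Q(\zeta)=\int_N\Big(\frac4c|\nabla\zeta|_g^2+\mathrm R_g\zeta^2\Big)\vol .
\]

\begin{proposition}\label{coerc}
If $\varepsilon$ is small enough, there is $\delta_*>0$ such that every admissible $\zeta$ satisfies
\begin{equation}\label{Q}
\mathcal Q(\zeta)\ge\delta_*\int_N\Big(|\nabla\zeta|_g^2+\frac{\zeta^2}{(1+|x|)^{n+1}}\Big)\vol .
\end{equation}
\end{proposition}

\begin{proof}
Constants $C$ in this proof do not depend on $\varepsilon$.

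\emph{Step 1: choice of a vector field.} For a parameter $c'$ consider the quadratic form
\[
T_{c'}(\xi,k)=\Big(1-\frac{c'}4\Big)|\xi|^2+(1-\gamma+c'\gamma)\,\xi\cdot k+\Big(\frac1{q+\delta}-c'\gamma^2\Big)|k|^2 .
\]
Our choice of $\gamma$ gives
\[
T_c(\xi,k)=\Big(1-\frac c4\Big)\Big|\xi+\frac{2k}{q_n}\Big|^2+\Big(\frac1{q+\delta}-\frac1{q_n}\Big)|k|^2 .
\]
By \eqref{alpha}, we can fix $c'\in(c,1)$ such that $T_{c'}$ is positive definite and $c'(\alpha_1+\alpha_3)<1$.

Write $a_i=\D\log h_i$, fix $x_0\in\Om$, and for a small $\delta'>0$ put
\[
Z=\alpha_2a_2+\delta'\frac{x-x_0}{|x-x_0|^{n+1}} .
\]
By \eqref{exp}, $Z=O(|x|^{-n})$. We have $-\dv Z=\alpha_2|a_2|^2+\delta'|x-x_0|^{-n-1}$ and $c'\alpha_2<2$. So, for small $\delta'$,
\begin{equation}\label{hor}
-2\dv Z-c'|Z|^2\ge\delta'|x-x_0|^{-n-1}\quad\text{in }M .
\end{equation}
We define a smooth field $X$ and a function $\mathcal S$ on $N$ by
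\[
2X=Y+(1-\Theta)^2\D K+2\Theta Z,\qquad\mathcal S=\mathrm R_g-2\dv_gX-c'|X|_g^2 .
\]
Outside $B$ this means $X=Z$, and $\mathcal S$ equals the left side of \eqref{hor}. As $\varepsilon\to0$, $\mathcal S$ converges to that left side locally uniformly in $N$.

\emph{Step 2: a pointwise bound.} We claim that, for small $\delta'$ and $\varepsilon$,
\begin{equation}\label{vert}
\mathcal S\ge\frac{n\delta}{2R^2}-C\Theta\quad\text{in }N\cap B_{R_1}.
\end{equation}
In the interior of $\{\D\psi=0\}$ this follows from \eqref{hor}, since $\Theta=1$ there. By continuity, we may therefore assume $\D\psi\ne0$. The equation in Lemma \ref{graph}(b) then reads
\[
H+K_\nu=-\ell_\nu/v^2 .
\]
Direct differentiation gives $\dv_g(\Theta Z)=\Theta\dv Z$ and
\[
\dv_g\big((1-\Theta)^2\D K\big)=(1-\Theta)^2\Delta K+s^2\,\D\log p\cdot\D K .
\]
Put $\xi=s(b-k)$ and $z=s\ell_\nu/v$. Since $\D\log p=\D\ell-\gamma\D K$, Lemma \ref{scal} yields
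\begin{align*}
\mathrm R_g-2\dv_gX={}&|\xi|^2+(1-\gamma)s\,\xi\cdot k+z^2-\frac{\gamma sK_\nu}vz\\
&-(1-\Theta)^2\Delta K-2\Theta\dv Z .
\end{align*}

Next, $|X|_g^2=|X^T|^2+(X_\nu/\Theta)^2$. With $\vartheta=1/(v\Theta)$, the two components are
\begin{align*}
2X^T&=-\xi+\big[(2\gamma-1)s+(1-\Theta)^2\big]k+2\Theta Z^T=-\xi+2\gamma k+O(\Theta),\\
X_\nu/\Theta&=-\vartheta z/2-(1-\Theta)K_\nu+Z_\nu .
\end{align*}
Because $\vartheta^2=(1+\phi^2|\D\psi|^2)/v^2$, we have $\vartheta\le1$, $1/v\le\Theta$ and $\vartheta\le\phi+\Theta$. Consequently,
\begin{align*}
\mathcal S\ge{}&T_{c'}(\xi,k)+\frac34z^2+\Big[-\Delta K-\frac{|k|^2}{q+\delta}-c'(K_\nu-Z_\nu)^2\Big]\\
&-C\Theta(1+|\xi|)-C(\varepsilon+\Theta)|z| .
\end{align*}

The functions $h_1$ and $h_2$ are harmonic, and $-\Delta h_3/h_3\ge n/R^2$. By the Cauchy--Schwarz inequality,
\[
-\Delta K\ge\sum_{i=1}^3\alpha_i|a_i|^2+\frac{n\delta}{R^2}
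\ge\frac{|k|^2}{q+\delta}+\frac{(\alpha_1a_{1\nu}+\alpha_3a_{3\nu})^2}{\alpha_1+\alpha_3}+\frac{n\delta}{R^2}.
\]
Now $K_\nu-Z_\nu=\alpha_1a_{1\nu}+\alpha_3a_{3\nu}+O(\delta')$ and $c'(\alpha_1+\alpha_3)<1$. So the square bracket is at least $n\delta/R^2-C\delta'^2$. The terms linear in $\xi$ and $z$ are absorbed by $T_{c'}+\frac34z^2$, at the cost of $C(\varepsilon^2+\Theta)$. This proves \eqref{vert}. We now fix $\delta'$.

\emph{Step 3: the remaining error.} Let $\mathcal K\subset N\cap\overline B$ be a compact set containing $\overline B\setminus B_{R_1}$, and let $G=(N\cap B)\setminus\mathcal K$. By Steps 1 and 2, if $\varepsilon$ is small depending on $\mathcal K$, then
\begin{equation}\label{Sall}
\mathcal S\ge\delta_1(1+|x|)^{-n-1}-C\Theta\,\mathbf 1_G\quad\text{in }N .
\end{equation}
Here $\delta_1>0$ and $C$ depend on neither $\mathcal K$ nor $\varepsilon$.

Let $\zeta$ be admissible, and extend it by zero to $\R^n$. We apply the Euclidean Sobolev inequality to $\zeta^2\in W^{1,1}(B)$. Since $\dd x=\Theta\vol$ and $\Theta|\D\zeta|\le|\nabla\zeta|_g$, we obtain
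\begin{align*}
\int_G\Theta\zeta^2\vol=\int_G\zeta^2\dd x&\le C|G|^{1/n}\int_B\big(\zeta^2+|\zeta||\D\zeta|\big)\dd x\\
&\le C|G|^{1/n}\int_{N\cap B}\big(\zeta^2+|\nabla\zeta|_g^2\big)\vol .
\end{align*}
Finally, we integrate $2\zeta^2\dv_gX$ by parts and complete the square. There is no term at infinity, because $X=O(|x|^{-n})$. The result is
\[
\mathcal Q(\zeta)\ge\int_N\Big[\Big(\frac4c-\frac4{c'}\Big)|\nabla\zeta|_g^2+\mathcal S\zeta^2\Big]\vol .
\]
We choose $\mathcal K$ so that $|G|$ is small, and then choose $\varepsilon$. With \eqref{Sall}, the last two estimates give \eqref{Q}.
\end{proof}

\subsection{Harmonic spinors and conclusion of the proof}

We fix $\varepsilon$ as in Proposition \ref{coerc}. From now on, norms and integrals refer to $g$. We give $N$ the spin structure induced from $\R^n$. Since $g$ is complete, the Dirac operator $\mathcal D$ is essentially self-adjoint on $L^2$. It satisfies the Lichnerowicz formula $\mathcal D^2=\nabla^*\nabla+\mathrm R_g/4$ (see \cite[Chapter II]{LM}).

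\begin{lemma}\label{kato}
Let $0\le\mu\le1/8$, and suppose that $\mathcal D\Psi=i\mu\Psi$ on an open set $O\subset N$. Then $\zeta=|\Psi|^c$ belongs to $H^1_{\rm loc}(O)$, and for every $\chi\in C^\infty_c(O)$,
\begin{equation}\label{cacc}
\frac c4\mathcal Q(\chi\zeta)\le\int\zeta^2|\nabla\chi|^2+2\mu\int\chi^2\big(\zeta^2+|\nabla\zeta|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The Lichnerowicz formula gives $\frac12\Delta_g|\Psi|^2=|\nabla\Psi|^2+(\mathrm R_g/4+\mu^2)|\Psi|^2$. At a point where $\Psi\ne0$, choose an orthonormal frame with $e_1$ parallel to $\nabla|\Psi|$. The Dirac equation gives
\[
(n-1)\sum_{j\ge2}|\nabla_j\Psi|^2\ge\big(|\nabla_1\Psi|-\mu|\Psi|\big)^2 .
\]
Hence
\[
|\nabla\Psi|^2\ge\Big(\frac n{n-1}-\mu\Big)\big|\nabla|\Psi|\big|^2-\mu|\Psi|^2 .
\]
Since $1-c=1/(n-1)$ and $c\ge1/2$, it follows that
\[
\zeta\Delta_g\zeta\ge\frac c4\mathrm R_g\zeta^2-2\mu\big(\zeta^2+|\nabla\zeta|^2\big)\quad\text{on }\{\zeta>0\}.
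\]
We multiply by $\chi^2(1-t/\zeta)_+$, with $t>0$, and integrate by parts. This bounds $\int_{\{\zeta>t\}}\chi^2|\nabla\zeta|^2$ independently of $t$. Letting $t\downarrow0$ gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
For large $j$, let $\chi_j$ be a smooth function of $\psi$ that equals $1$ for $\psi\ge-j$ and $0$ for $\psi\le-j-1$, with uniformly bounded derivative. Since $|\nabla\psi|\le1/\phi$, the gradients $\nabla\chi_j$ are uniformly bounded. They are supported in the slabs $\{-j-1<\psi<-j\}$. These have bounded $g$-volume, by Lemma \ref{graph}(c) and $\Theta^{-1}\le v$.

\emph{Step 1: approximate solutions.} Let $\Psi_0$ be a smooth spinor with $|\Psi_0|\le1$ that vanishes on $N\cap B$ and is a constant unit spinor for $|x|\ge2R$. For small $\mu>0$ put
\[
\Xi_\mu=-(\mathcal D-i\mu)^{-1}\mathcal D\Psi_0\in L^2,\qquad\Psi_\mu=\Psi_0+\Xi_\mu .
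\]
These spinors are smooth, and $\mathcal D\Psi_\mu=i\mu\Xi_\mu$. Let
\[
m_\mu=1+\max_{R_1\le|x|\le3R}|\Psi_\mu| .
\]
For $|x|>2R$ we have $\Delta\Xi_\mu=\mu^2\Xi_\mu$. So $|\Xi_\mu|$ is subharmonic and square integrable there, and the maximum principle gives
\begin{equation}\label{out}
|\Xi_\mu(x)|\le m_\mu\,(3R/|x|)^{n-2}\quad\text{for }|x|\ge3R .
\end{equation}

On $N\cap B$ we have $\mathcal D\Psi_\mu=i\mu\Psi_\mu$. We apply \eqref{cacc} with $\chi=\chi_0\chi_j$, where $\chi_0\in C_c^\infty(B)$ equals $1$ on $B_{R_1}$. For small $\mu$, \eqref{Q} absorbs the last term of \eqref{cacc}, and so
\[
\int\chi^2|\Psi_\mu|^{2c}\le C\int|\nabla\chi|^2|\Psi_\mu|^{2c},
\]
with $C$ independent of $\mu$ and $j$. By H\"older's inequality and $\Xi_\mu\in L^2$, the contribution of $\nabla\chi_j$ tends to $0$ as $j\to\infty$. Thus
\begin{equation}\label{in}
\int_{N\cap B}|\Psi_\mu|^{2c}\le Cm_\mu^{2c}.
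\end{equation}

\emph{Step 2: a harmonic spinor.} Since $2c\ge1$, \eqref{out} and \eqref{in} bound $\Psi_\mu/m_\mu$ in $L^1_{\rm loc}(N)$. By elliptic regularity, along a sequence $\mu\downarrow0$ these spinors converge locally smoothly to a spinor $\Psi$ with $\mathcal D\Psi=0$. We may also assume that $1/m_\mu\to a\in[0,1]$. Then
\[
\int_{N\cap B}|\Psi|^{2c}<\infty,\qquad\Psi=a\Psi_0+O(|x|^{2-n})\quad\text{as }|x|\to\infty .
\]
The limit is not zero. This is clear if $a>0$, and if $a=0$ then $\max_{R_1\le|x|\le3R}|\Psi|=1$.

Near infinity the components of $\Psi$ are harmonic, so $\Psi=a\Psi_0+|x|^{2-n}\Psi_1+O(|x|^{1-n})$ with $\Psi_1$ constant. The Dirac equation forces $\Psi_1=0$. Hence $\nabla\Psi=O(|x|^{-n})$.

\emph{Step 3: the contradiction.} Let $\zeta=|\Psi|^c$. We repeat the integration by parts of Lemma \ref{kato} on $N\cap B_r$, with $\mu=0$ and $\chi=\chi_j$. Since $2c\ge1$ and $\Psi$ is bounded near infinity, the additional boundary term is at most
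\[
\int_{\pa B_r}\zeta|\pa_r\zeta|\le C\int_{\pa B_r}|\nabla\Psi|=O(1/r).
\]
Letting $r\to\infty$, we obtain
\[
\frac c4\mathcal Q(\chi_j\zeta)\le\int\zeta^2|\nabla\chi_j|^2 .
\]
The right side tends to $0$ as $j\to\infty$, because $\zeta\in L^2(N\cap B)$. The functions $\chi_j\zeta$ are admissible, so \eqref{Q} gives $\zeta\equiv0$. This contradicts Step 2.
\end{proof}

\section{Consequences of the Comparison-Rigidity Theorem}\label{sec4}

Both consequences use the identity
\begin{equation}\label{bd}
\int_{\pa\Om}\Big|\frac{\D u}{n-2}\Big|^{\beta+1}\dd\sigma=\Sph\,\Cp^{1-\frac\beta{n-2}}\,\frac{F_\beta(1)}{F_\beta(\infty)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Lp}]
Take $\beta=p-1$ in \eqref{bd} and apply Theorem \ref{main}, noting that $1+\beta_n=(3n-5)/(2n-3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mink}]
The inequality $F_c'(1)\le0$ of \cite{AM} reads
\[
\int_{\pa\Om}\Big|\frac{\D u}{n-2}\Big|^{c}\frac H{n-1}\dd\sigma\ge\int_{\pa\Om}\Big|\frac{\D u}{n-2}\Big|^{c+1}\dd\sigma .
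\]
We have $1-c/(n-2)=c$ and $c/\beta_n-1=c$. By \eqref{bd} and \eqref{rem}, the right side is therefore at least
\[
\Sph\,\Cp^{c}\Big[1+c\int_{\pa\Om}\big(P^{c/2}-1\big)^2\dd\omega_1\Big].
\]
It remains to divide by $\big(\fint_{\pa\Om}|\D u|/(n-2)\dd\sigma\big)^c=\big(\Sph\Cp/|\pa\Om|\big)^c$.
\end{proof}

\end{document}
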